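\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gl}{gldim}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Qu}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{ex}[Thm]{Example}

\title[NCRs, traces and rational singularities]{Noncommutative resolutions, traces and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dao, Faber and Ingalls that a reduced two-dimensional Henselian local ring has a noncommutative resolution exactly when its normalization has rational singularities. One trace computation replaces the Grothendieck groups and Picard groups of the known proof, and no classification of modules is needed. The ring need not be Henselian and its residue field is arbitrary. Finiteness of the normalization, which is tacit in the original statement, turns out to follow from the existence of a noncommutative resolution. In characteristic zero the same computation gives rational singularities in every dimension.
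\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a reduced commutative noetherian ring with normalization $\widetilde R$. A finitely generated $R$-module $M$ of full support is said to give a \emph{noncommutative resolution} (NCR) of $R$ if $A=\End_R(M)$ has finite global dimension \cite{DITV,DFI}. Stafford and Van den Bergh \cite{SV} proved that a normal affine variety over an algebraically closed field of characteristic $0$ has rational singularities if it has a \emph{crepant} NCR. This led to the following problem, see \cite[Question 3.1]{DITV}.

\begin{Qu}\label{Qu:rational}
When does the existence of a NCR force rational singularities?
\end{Qu}

For surfaces the answer is \cite[Theorem 3.5]{DFI}: \emph{a reduced $2$-dimensional Henselian local ring $R$ has a NCR if and only if $\widetilde R$ has only rational singularities.} The purpose of this note is to prove that theorem directly.

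The proof in \cite{DFI}, the only one we know of, shows that the Grothendieck group of $R$ is finitely generated, passes to $\widetilde R$, and applies \cite[Corollary 3.3]{DITV}. In one direction that corollary adapts Lipman's study of Picard groups of exceptional curves \cite[\S17]{Lip69}. In the other it uses Wunram's classification of special Cohen--Macaulay modules \cite{Wunram} and work of Iyama and Wemyss \cite{IW}. It is stated for excellent Henselian rings with algebraically closed residue field, and for other rings a finitely generated class group need not imply rationality \cite[Example 3.4]{DITV}.

Our approach is as follows. If $f\colon X\to\Spec R$ is proper and birational, then $\RG(X,f^*M)$ is a perfect complex of $A$-modules on which $\RG(X,\calo_X)$ acts. The trace of this action is a map $\RG(X,\calo_X)\to\widetilde R$ that sends $1$ to $1$. This leads to the following results.

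\begin{enumerate}
\item In any dimension, if $R$ has a NCR, then $\widetilde R$ is finite over $R$ and is a direct summand of $\RG(X,\calo_X)$ for every normal $X$ as above (Theorem \ref{Thm:trace}).
\item A reduced local ring of dimension $2$ has a NCR if and only if its normalization is finite and has only rational singularities (Theorem \ref{Thm:main}).
\item For reduced rings essentially of finite type over a field of characteristic $0$, a NCR always forces $\widetilde R$ to have rational singularities (Corollary \ref{Cor:char0}).
\end{enumerate}

Finiteness of $\widetilde R$ is not mentioned in \cite[Theorem 3.5]{DFI}. It is automatic for excellent rings, and it also holds whenever $\Spec R$ has a desingularization. It has to be understood as part of the rationality condition, because the statement is false otherwise (Example \ref{Ex:finite}). Thus (2) is the full theorem, with the Henselian hypothesis removed.

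Several ideas come from earlier work. Splitting $\calo\to\mathbf Rf_*\calo_X$ by a trace, when the target is perfect over the commutative base, is due to Bhatt; see \cite{Bhatt}, \cite[Lemma 3.16]{LV} and the proof of \cite[Lemma 2.4]{DLMV}. The use of such splittings to detect rational singularities goes back to Kov\'acs \cite{Kovacs}. Traces of projective modules over noncommutative rings are due to Hattori and Stallings \cite{Hattori,Stallings}, and Lenzing \cite{Lenzing} applied them to rings of finite global dimension. The step that we have not found in the literature is to take the trace of $\RG(X,f^*M)$ over $A$. For the converse implication we use the vector bundle of Van den Bergh \cite[\S3.2]{VdB} and bound the global dimension by hand.

Section \ref{Sec:traces} contains the trace argument, and Section \ref{Sec:rational} the proof of the main theorem and its complements. Apart from textbook material, the proof of the main theorem quotes only Lipman's theorem that desingularizations of surfaces exist.

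\subsection{Conventions and notation}\label{Sub:conventions}

Throughout, $R$ is commutative, noetherian and reduced. Its total quotient ring $Q$ is a finite product of fields, so traces of $Q$-linear maps are defined factor by factor. We write $D(R)$ for the derived category of $R$-modules.

A \emph{modification} is a proper birational morphism $X\to\Spec R$ with $X$ reduced. Then $\Gamma(X,\calo_X)$ is a finite $R$-subalgebra of $Q$, and it equals $\widetilde R$ if $X$ is normal. A \emph{desingularization} is a projective modification with $X$ regular. A semilocal normal ring of dimension $2$ has \emph{only rational singularities} if it has a desingularization $X$ with $H^1(X,\calo_X)=0$. This is Lipman's definition \cite[\S1]{Lip69}; asking for projectivity is harmless, since rational singularities are resolved by blowing up closed points \cite[Proposition 1.2, Theorem 4.1]{Lip69}.

We use Lipman's theorem in this form: \emph{a semilocal noetherian normal ring of dimension $2$ whose completions at maximal ideals are normal has a desingularization} \cite{Lip78}, \cite[Tag 0BGP]{Stacks}.

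\section{Traces and the normalization}\label{Sec:traces}

In this section $R$ has any dimension, $M$ gives a NCR of $R$, and $A=\End_R(M)$. Put $V=M\otimes_RQ$ and $V^*=\Hom_Q(V,Q)$. For $a\in A$ let $\tr(a)\in Q$ be the trace of $a$ on $V$. Then $\tr(A)$ is a finitely generated $R$-submodule of $Q$. Each $a\in A$ satisfies a monic polynomial over $R$, so its eigenvalues are integral over $R$. Hence
\[
\tr(A)\subseteq\widetilde R .
\]
Since $M$ has full support, $A\otimes_RQ=\End_Q(V)$ is a product of matrix algebras, one over each factor of $Q$. So the functor $F=V^*\otimes_A-$, from left $A$-modules to $Q$-modules, is exact, and $F(M)=Q$.

\begin{Lem}\label{Lem:lefschetz}
Let $P$ be a bounded complex of finitely generated projective left $A$-modules. Regard $\tr(A)$ as a complex concentrated in degree $0$. There is a chain map of complexes of $R$-modules
\[
\tau\colon\Hom^\bullet_A(P,P)\lra\tr(A),
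\]
given in degree $0$ by $\tau(\varphi)=\sum_i(-1)^i\tr F(\varphi^i)$. If $F(P)$ is quasi-isomorphic to $Q$, then $\tau(\id_P)=1$.
\end{Lem}

\begin{proof}
Extend $\varphi^i$ by zero to a free module that has $P^i$ as a summand. If the extension has matrix $(a_{jk})$, then $\tr F(\varphi^i)=\sum_j\tr(a_{jj})$, because $F(A)=V^*$. So $\tau$ takes values in $\tr(A)$. It kills the boundaries $dh+hd$, because $\tr(\lambda\mu)=\tr(\mu\lambda)$ for $Q$-linear maps. Finally, $\tau(\id_P)$ is the Euler characteristic of $F(P)$.
\end{proof}

\begin{Thm}\label{Thm:trace}
Suppose that $M$ gives a NCR of $R$, and let $A=\End_R(M)$.
\begin{enumerate}
\item $\widetilde R=\tr(A)$. In particular, $\widetilde R$ is finite over $R$.
\item For every normal modification $X$, the natural map $\widetilde R\to\RG(X,\calo_X)$ has a left inverse in $D(R)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $f\colon X\to\Spec R$ be any modification, and let $C$ be the \v Cech complex of $\calo_X$ for a finite ordered affine cover. It represents $\RG(X,\calo_X)$ and is a differential graded $R$-algebra under the cup product. The \v Cech complex of $f^*M$ is $N=C\otimes_RM$. It is a left differential graded $C$-module, with a commuting action of $A$.

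The cohomology of $N$ is finitely generated, since $f$ is proper. As $A$ is noetherian of finite global dimension, there is a quasi-isomorphism $\pi\colon P\to N$ with $P$ a bounded complex of finitely generated projective $A$-modules. Consider the chain maps
\[
C\xrightarrow{\ \alpha\ }\Hom^\bullet_A(P,N)\xleftarrow{\ \beta\ }\Hom^\bullet_A(P,P)\xrightarrow{\ \tau\ }\tr(A),
\]
where $\alpha(c)(x)=c\cdot\pi(x)$ and $\beta(\varphi)=\pi\circ\varphi$. The map $\beta$ is a quasi-isomorphism, so we obtain a morphism
\[
\rho=\tau\beta^{-1}\alpha\colon\RG(X,\calo_X)\lra\tr(A)\quad\text{in }D(R).
\]
The complex $F(P)$ is quasi-isomorphic to $F(N)=C\otimes_RQ$, and this is quasi-isomorphic to $Q$ because $f$ is birational. Since $\alpha(1)=\pi=\beta(\id_P)$, Lemma \ref{Lem:lefschetz} gives $H^0(\rho)(1)=1$. An $R$-linear map between submodules of $Q$ that fixes $1$ is an inclusion, as one sees by clearing denominators. Therefore $\Gamma(X,\calo_X)\subseteq\tr(A)$, and $H^0(\rho)$ is this inclusion.

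For $s\in\widetilde R$, the choice $X=\Spec R[s]$ shows that $s\in\tr(A)$. This proves (1). If $X$ is normal, then $H^0(\rho)$ is the identity of $\widetilde R$, which proves (2).
\end{proof}

The next corollary is needed only when $R$ is not excellent.

\begin{Cor}\label{Cor:completion}
If $R$ is local and has a NCR, then the completions of $\widetilde R$ at its maximal ideals are normal.
\end{Cor}

\begin{proof}
The global dimension of a module-finite algebra over a noetherian local ring is the largest projective dimension of a simple module \cite[III, \S6]{Bass}. The rings $A$ and $\widehat A=\End_{\widehat R}(\widehat M)$ have the same simple modules, and completion preserves projective resolutions. So $\gl\widehat A<\infty$, as was also observed in \cite[Lemma 3.5]{DITV}.

By flatness, $\widehat R$ embeds in its localization $Q'=Q\otimes_R\widehat R$. The corresponding localization of $\widehat A$ has finite global dimension. It is the endomorphism ring of the faithful projective $Q'$-module $V\otimes_QQ'$, and so is Morita equivalent to $Q'$. Hence $Q'$ is regular and $\widehat R$ is reduced.

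Now Theorem \ref{Thm:trace}(1) applies to both $R$ and $\widehat R$. It shows that the normalization of $\widehat R$ is $\tr(\widehat A)=\widehat R\cdot\tr(A)=\widetilde R\otimes_R\widehat R$. This ring is the product of the completions in question.
\end{proof}

\section{NCRs and rational singularities}\label{Sec:rational}

\subsection{Rings of dimension two}

The following lemma is due to Lipman \cite[\S2]{Lip78}. We include a proof, which is a variant of the classical argument that exceptional curves have a negative definite intersection matrix.

\begin{Lem}\label{Lem:restriction}
Let $(S,\mf n)$ be a normal local domain of dimension $2$, and let $X$ be a normal modification with reduced closed fibre $E$. Then the restriction $H^1(X,\calo_X)\to H^1(X\setminus E,\calo_X)$ is injective.
\end{Lem}

\begin{proof}
Take a finite affine cover $(X_i)$ of $X$. A class in the kernel is represented by a cocycle $(s_i-s_j)$, where $s_i$ is regular on $X_i\setminus E$ and $s_i-s_j$ is regular on $X_i\cap X_j$. It suffices to show that each $s_i$ is regular on $X_i$.

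Suppose not, and fix $0\ne t\in\mf n$. Let $p/q$, with $q>0$, be the maximum of $-v_D(s_i)/v_D(t)$, taken over all $i$ and all prime divisors $D\subseteq E$ that meet $X_i$. By normality $p>0$. Then
\[
v_D(s_i)\ge-\tfrac pq\,v_D(t)\quad\text{for every prime divisor $D$ meeting }X_i .
\]
So $u_i=t^ps_i^q$ is regular on $X_i$. For a pair $(i,D)$ attaining the maximum, $u_i$ does not vanish along $D$. From
\[
u_i-u_j=t^p(s_i-s_j)(s_i^{q-1}+s_i^{q-2}s_j+\dots+s_j^{q-1})
\]
we get $v_D(u_i-u_j)\ge\frac pq v_D(t)$ for every $D$ meeting $X_i\cap X_j$. Thus $t^p$ divides $(u_i-u_j)^q$, and the $u_i$ glue to a nonzero function $u$ on $E$.

The fibre $E$ is proper and reduced, and it is connected by Zariski's connectedness theorem. So $H^0(E,\calo_E)$ is a field, and $u$ vanishes nowhere. On the other hand, a height one prime of $S$ containing $t$ gives a prime divisor $D'\not\subseteq E$ along which all the $u_i$ vanish. By properness $D'$ meets $E$, a contradiction.
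\end{proof}

Next we construct NCRs. The bundle $T$ below, and the proof that it generates, follow \cite[Lemma 3.2.2, Proposition 3.2.5]{VdB}. The last step is an approximation argument of the kind used in \cite{IW}.

\begin{Prop}\label{Prop:construction}
Let $R$ be local of dimension $2$, with a desingularization $X$ such that $H^1(X,\calo_X)=0$. Then $R$ has a NCR of global dimension at most $3$.
\end{Prop}

\begin{proof}
We have $\dim X\le 2$, and the closed fibre has dimension at most $1$. By graded prime avoidance, some ample line bundle $L$ has two sections with no common zero on the closed fibre. By properness they have no common zero on $X$. So $X$ is the union of two affine open sets, and $\Ext^i_X(W,-)$ vanishes on coherent sheaves for every vector bundle $W$ and every $i\ge2$. We also have the Koszul sequence
\begin{equation}\label{eq:koszul}
0\lra L^{-1}\lra\calo_X^2\lra L\lra0 .
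\end{equation}
Let $0\to\calo_X^r\to T'\to L\to0$ be the extension given by a set of $r$ generators of the $R$-module $\Ext^1_X(L,\calo_X)$. Put
\[
T=\calo_X\oplus T',\qquad M=\Gamma(X,T).
\]
Since $H^1(X,\calo_X)=0$, the bundle $T$ is globally generated and $\Ext^1_X(T,\calo_X)=0$. The module $M$ is finitely generated and contains $R$, so it has full support.

The surjection $M\otimes_R\calo_X\to T$ is generically an isomorphism, so its kernel is the torsion subsheaf. Hence every endomorphism of $M$ comes from a unique endomorphism of $T$. That is, $A=\End_R(M)$ equals $\End_X(T)$.

\emph{Claim: a coherent sheaf $G$ is globally generated if and only if $\Ext^1_X(T,G)=0$.} Let $G^\circ\subseteq G$ be the subsheaf generated by the global sections. It is a quotient of some $\calo_X^n$, so $\Ext^1_X(T,G^\circ)=0$. This gives one implication. Also $\Hom_X(T,G^\circ)=\Hom_X(T,G)$, because $T$ is globally generated. So $\overline G=G/G^\circ$ satisfies
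\begin{equation}\label{eq:quotient}
\Hom_X(T,\overline G)=0,\qquad\Ext^1_X(T,\overline G)=\Ext^1_X(T,G).
\end{equation}
If $\Ext^1_X(T,G)=0$, then all $\Ext^i_X(T,\overline G)$ vanish. By the definition of $T$, all cohomology of $\overline G$ and of $\overline G\otimes L^{-1}$ then vanishes. By \eqref{eq:koszul} and induction, the same holds for $\overline G\otimes L^n$ for every $n\ge0$. As $L$ is ample, $\overline G=0$. This proves the claim. In particular $\Ext^1_X(T,T)=0$.

Now let $Y$ be a finitely generated right $A$-module. A free presentation of $Y$ is obtained by applying $\Hom_X(T,-)$ to a map $T^a\to T^b$. If $Z$ is the kernel of this map and $Z_0=Z^\circ$, then $\Hom_X(T,Z)=\Hom_X(T,Z_0)$ is a second syzygy of $Y$. Since $X$ is regular of dimension at most $2$, the sheaf $Z$ is a vector bundle. By \eqref{eq:quotient}, $Z/Z_0$ has no global sections, so it has positive depth at every closed point of its support. By the Auslander--Buchsbaum formula, $Z_0$ is a vector bundle too.

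Choose a finite sum $T_0$ of copies of $T$ and a map $T_0\to Z_0$ that is surjective on $\Hom_X(T,-)$. This map is surjective because $Z_0$ is globally generated, and its kernel $Z_1$ has $\Ext^1_X(T,Z_1)=0$. By the claim we can repeat this step. We obtain exact sequences
\[
0\to Z_1\to T_0\to Z_0\to0,\qquad 0\to Z_2\to T_1\to Z_1\to0,
\]
with $\Ext^1_X(T,Z_2)=0$. In the exact sequence
\[
\Ext^1_X(T_0,Z_2)\lra\Ext^1_X(Z_1,Z_2)\lra\Ext^2_X(Z_0,Z_2)
\]
both outer terms vanish. So $Z_1$ is a summand of $T_1$. Thus $\Hom_X(T,Z_1)$, which is a third syzygy of $Y$, is projective, and $\gl A\le3$.
\end{proof}

\begin{Thm}\label{Thm:main}
For a reduced noetherian local ring $(R,\mf m)$ of dimension $2$, the following are equivalent:
\begin{enumerate}
\item $R$ has a NCR.
\item $\widetilde R$ is finite over $R$ and has only rational singularities.
\end{enumerate}
\end{Thm}

\begin{proof}
If (2) holds, then a desingularization of $\widetilde R$ is also one of $R$, and Proposition \ref{Prop:construction} gives (1).

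Assume (1), and write $S=\widetilde R$. By Theorem \ref{Thm:trace}(1), $S$ is finite over $R$. By Corollary \ref{Cor:completion} and Lipman's theorem (see \ref{Sub:conventions}), it has a desingularization $X$. By Theorem \ref{Thm:trace}(2), the natural map $S\to\RG(X,\calo_X)$ extends to a decomposition
\[
\RG(X,\calo_X)\cong S\oplus B\quad\text{in }D(R).
\]
Since $S$ is normal, $X\to\Spec S$ is an isomorphism over the primes of height at most $1$. So $B$ vanishes on $U=\Spec R\setminus\{\mf m\}$. Let $E\subset X$ be the fibre over $\mf m$. Apply the natural transformation $H^1(-)\to H^1(U,-)$ to the decomposition. It shows that the restriction map
\[
H^1(X,\calo_X)\lra H^1(X\setminus E,\calo_X)
\]
is the direct sum of a map with source $H^1(S)=0$ and a map with target $H^1(U,B)=0$. So the restriction map is zero.

After localizing at a maximal ideal of $S$ of height $2$, the restriction map is injective by Lemma \ref{Lem:restriction}. Hence $H^1(X,\calo_X)$ vanishes at these maximal ideals. It also vanishes at the others, where $X\to\Spec S$ is an isomorphism. Thus $H^1(X,\calo_X)=0$.
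\end{proof}

\begin{ex}\label{Ex:finite}
Finiteness cannot be dropped from (2), even for Henselian rings. Let $(R_0,\mf m_0)$ be a one-dimensional noetherian local domain whose normalization $\widetilde R_0$ is not finite \cite[Appendix, Example 3]{Nagata}. By the Krull--Akizuki theorem, $\widetilde R_0$ is a Dedekind domain. Let $R$ be the Henselization of $R_0[t]$ at $(\mf m_0,t)$. It is reduced of dimension $2$.

Normalization commutes with smooth base change and with filtered limits of such base changes, so $\widetilde R=\widetilde R_0\otimes_{R_0}R$. This ring is noetherian \cite[(33.12)]{Nagata} and ind-\'etale over $\widetilde R_0[t]$, hence regular. By faithful flatness it is not finite over $R$. So $R$ has a regular normalization but, by Theorem \ref{Thm:trace}(1), no NCR.
\end{ex}

\subsection{Application: higher dimension}

In characteristic $0$ the splitting of Theorem \ref{Thm:trace} answers Question \ref{Qu:rational} in all dimensions. The crepant case was treated in \cite{SV} and \cite[Corollary 2.23]{DFI}, and a graded case in \cite[Theorem 3.11]{DITV}. The deduction is the standard one behind Kov\'acs' criterion \cite{Kovacs}. We repeat it because our splitting is only $R$-linear.

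\begin{Cor}\label{Cor:char0}
Let $R$ be reduced and essentially of finite type over a field of characteristic $0$. If $R$ has a NCR, then $\widetilde R$ has rational singularities.
\end{Cor}

\begin{proof}
Let $X$ be a resolution of $S=\widetilde R$. Apply Grothendieck duality over $R$ to Theorem \ref{Thm:trace}(2). It shows that the map of dualizing complexes $\theta\colon\RG(X,\omega_X^\bullet)\to\omega_S^\bullet$ is surjective on cohomology. On each connected component of $\Spec S$, Grauert--Riemenschneider vanishing says that the source has a single cohomology module, namely the torsion-free module $\Gamma(X,\omega_X)$. As $\theta$ is generically an isomorphism, it is also injective on cohomology. So $\theta$ is an isomorphism, and dualizing back gives $S\cong\RG(X,\calo_X)$.
\end{proof}

\end{document}
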